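\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Dixon's exponent is not sharp]{Dixon's exponent in the von Neumann inequality is not sharp beyond degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{k,\infty}(n)$ be the best constant in the von Neumann inequality for $k$-homogeneous polynomials
in $n$ commuting contractions. Dixon proved in 1976 that $C_{k,\infty}(n)=O(n^{(k-2)/2})$ and asked for the
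true order of growth. According to a theorem of Galicer, Muro and Sevilla-Peris, his bound is sharp in every
degree. We show that, on the contrary, it can be lowered by a power of $n$ for every $k\ge4$. Moreover, the
true exponent falls short of $k/2$ by an amount of exact order $k/\log k$. The same holds for the
$\ell_q$ versions of Mantero and Tonge, $2\le q<\infty$. Our estimates in high degree are uniform in $k$, and they show that the
Schur--Agler radius of the $n$-dimensional polydisc is $n^{-1/2}\exp(\Theta(\sqrt{\log n}))$, which is much larger than
the Bohr radius.
\end{abstract}
\maketitle

\section{Introduction}

Von Neumann \cite{vN} proved that $\|p(T)\|\le\sup_{|z|\le1}|p(z)|$ whenever $p$ is a polynomial and $T$ is a
contraction on a Hilbert space. Ando \cite{And} extended this to two commuting contractions, and Varopoulos
\cite{Var} found that no such extension exists for three. A recent preprint \cite{Triples} shows that for three
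contractions the inequality fails even if a multiplicative constant is allowed. What remains is to measure the failure.
When the number of operators is fixed, it is at most polylogarithmic in the degree \cite{Har}. Here we deal with the
opposite regime, where the degree is fixed and the number of operators grows.

For $1\le q\le\infty$, let $C_{k,q}(n)$ denote the least constant for which
\[
\|p(T_1,\dots,T_n)\|\le C_{k,q}(n)\,\sup\{|p(z)|: z\in\C^n,\ \|z\|_q\le1\}
\]
holds for all $k$-homogeneous polynomials $p$ and all commuting Hilbert space operators with
$\|(\|T_j\|)_j\|_q\le1$. Dixon \cite{Dix} proved that
\begin{equation}\label{dixon}
n^{\frac12\lfloor\frac{k-1}2\rfloor}\ll C_{k,\infty}(n)\ll n^{\frac{k-2}2},
\end{equation}
where the implied constants do not depend on $n$. The two sides agree for $k=3$, and he asked what happens for
larger $k$. Mantero and Tonge \cite{MT} introduced the constants with $q<\infty$ and obtained the same upper
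bound for $q\ge2$. The upper bound in \eqref{dixon} has been revisited recently \cite{Kne,AMP}, but as far as we know its
exponent has never been improved.

Indeed, it has been regarded as final. Galicer, Muro and Sevilla-Peris \cite[Theorem~1.1]{GMS} state that
$n^{(k-2)/2}$ is the order of $C_{k,q}(n)$ for all $k\ge3$, exactly if $q=\infty$ and up to a logarithmic factor if
$2\le q<\infty$. However, the operators in their proof are not contractions when $k\ge4$ (see Remark~\ref{gap}).
Our main result shows that the statement itself fails in all these degrees, and gives the size of the correction.

\begin{theorem}\label{main}
Let $k\ge4$ and $2\le q\le\infty$. Then
\begin{enumerate}
\item\label{low degree} $C_{k,q}(n)\ll n^{\frac{k-2}{2}-\frac1{256}}$;
\item\label{high degree}
$n^{\frac k2-\frac{3k}{\log k}}\ll C_{k,q}(n)\ll n^{\frac k2-\frac{k}{10\log k}}$.
\end{enumerate}
\end{theorem}

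Thus Dixon's exponent is correct only up to degree three, and in high degree it is too large by an amount
comparable to $k/\log k$. The upper bounds are the substance of the theorem; the lower bound serves to show that
$k/\log k$ is the right order. The numerical constants have not been optimized, and we do not determine the exact exponent for any
particular $k\ge4$. As an application we obtain in Theorem~\ref{radius} two-sided estimates for the Schur--Agler radius of Knese
\cite{Kne}.

The proof of Dixon's upper bound applies equally to products of noncommuting operators, so the task is to make use of
commutativity. We do this by passing from commuting operators to operators acting on different factors of a tensor
product. These have been studied in connection with multipartite Bell inequalities \cite{PG,BV}, and for them a
better bound is available. It rests on a multiplicativity property of tensors paired with their conjugates. That phenomenon
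is the subject of the recent preprint \cite{Conj}, where it is applied to quantum channels and quantum proof systems. We claim no
novelty for it, but we prove the form we need.

These tools are set out in Section~\ref{tools}, and Theorem~\ref{main} is proved in Section~\ref{proofs}.

\section{Multilinear forms and tensor products of contractions}\label{tools}

We begin with notation. The letters $C,c$ stand for positive absolute constants, which may change from line to line.
The constants implicit in $\ll$ may depend on $k$ and $q$. Hilbert spaces are complex and, from now on, finite
dimensional. Inner products are linear in the first variable, and $(e_a)$ is the standard basis of $\C^n$. We write
$\|y\|_2$ for the Hilbert--Schmidt norm of an operator $y$, and $|y|=(y^*y)^{1/2}$. For vectors $x$ and $x'$, the operator
$h\mapsto\langle h,x'\rangle x$ is denoted by $x{x'}^*$.

A $k$-linear form $A$ is identified with its array of coefficients $A(a)=A(a_1,\dots,a_k)$. Unless otherwise stated, each
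index runs over $\{1,\dots,n\}$. We let $\|A\|$ be the norm of $A$ on $\ell_\infty\times\dots\times\ell_\infty$. Integrating
$|A|^2$ over the torus gives $\|A\|_2:=(\sum_a|A(a)|^2)^{1/2}\le\|A\|$.

The following is a standard consequence of Grothendieck's theorem; $K_G$ is the complex Grothendieck constant. It holds for
index sets of arbitrary finite sizes.

\begin{lemma}\label{groth}
Let $A$ be a $k$-linear form and, for $2\le i\le k$, let $(y^{(i)}_a)_a$ be vectors in the unit ball of a Hilbert space. Then
\[
\sum_{a_1}\Big\|\sum_{a_2,\dots,a_k}A(a)\,y^{(2)}_{a_2}\otimes\dots\otimes y^{(k)}_{a_k}\Big\|\le K_G^{k-1}\|A\| .
\]
\end{lemma}

\begin{proof}
By the theorems of Grothendieck and Pietsch \cite[1.13 and 2.12]{DJT}, for each $i$ there is a probability measure $\nu_i$ on
the closed polydisc with $\|\sum_at_ay^{(i)}_a\|\le K_G\int|\sum_at_az_a|\,d\nu_i(z)$ for all scalars $t_a$. Minkowski's inequality
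extends this to $\|\sum_ay^{(i)}_a\otimes t_a\|\le K_G\int\|\sum_az_at_a\|\,d\nu_i(z)$ for vectors $t_a$ in a Hilbert space. Apply
it for $i=2,\dots,k$, and use $\sum_{a_1}|A(e_{a_1},z^{(2)},\dots,z^{(k)})|\le\|A\|$.
\end{proof}

Choosing $y_a^{(i)}=e_a$ produces an $\ell_2$-sum over the index $a_i$. We use this freely.

Let $\psi\in E_1\otimes\dots\otimes E_k$ and $\psi'\in E_1'\otimes\dots\otimes E_k'$, where each factor has a fixed orthonormal
basis. We write $\bar\psi$ for the tensor with conjugate coordinates, and $\psi\boxtimes\psi'$ for $\psi\otimes\psi'$ regarded as
a tensor of order $k$, with factors $E_i\otimes E_i'$.

\begin{definition}
For $\psi\in E_1\otimes\dots\otimes E_k$, we define $N(\psi)\ge0$ by
\[
N(\psi)^2=\max\big\{|\langle(X_1\otimes\dots\otimes X_k)\psi,\psi\rangle|:\ X_i\colon E_i\to E_i,\ \|X_i\|_2\le1\big\}.
\]
\end{definition}

In other words, $N(\psi)^2$ is the injective norm of $\psi\boxtimes\bar\psi$. For operators $y_i\colon E_i\to E_i'$, the polar
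decomposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\big|\big\langle(\textstyle\bigotimes_i y_i)\psi,\psi'\big\rangle\big|^2\le
\big\langle(\bigotimes_i|y_i|)\psi,\psi\big\rangle\,\big\langle(\bigotimes_i|y_i^*|)\psi',\psi'\big\rangle .
\end{equation}
So the maximum may be restricted to $X_i\ge0$. Then $N(\psi)=\max\|(\bigotimes_iX_i^{1/2})\psi\|$, which shows that $N$ is a norm.
Clearly $N(\bar\psi)=N(\psi)$.

Here is the multiplicativity property mentioned in the introduction (cf.\ \cite{Conj}). The proof combines reflection
positivity with the small dimension of spaces of symmetric tensors.

\begin{theorem}\label{mult}
We have $N(\psi^{\boxtimes m})=N(\psi)^m$ for all $m\ge1$, and $N(\psi\boxtimes\psi')\le N(\psi)N(\psi')$.
\end{theorem}

\begin{proof}
Let $\psi\ne0$ and $m\ge2$. The number $b_m=N(\psi^{\boxtimes m})^2$ is the maximum of $|F|$, where
\[
F(x_1,\dots,x_k)=\big\langle(\textstyle\bigotimes_ix_i)\psi^{\boxtimes m},\psi^{\boxtimes m}\big\rangle
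\]
and $x_i$ ranges over the matrices on $E_i^{\otimes m}$ with $\|x_i\|_2\le1$. Such a matrix $x$ has entries $x(\alpha,\beta)$,
where $\alpha=(\alpha_1,\dots,\alpha_m)$ and $\beta=(\beta_1,\dots,\beta_m)$. Given $j\ne l$, let $x^{jl}$ be the matrix in which
$x(\alpha,\beta)$ is placed in
\[
\text{row }\big(\alpha_j,\beta_j,(\alpha_t)_{t\ne j,l}\big)\quad\text{and column }\big(\beta_l,\alpha_l,(\beta_t)_{t\ne j,l}\big).
\]
The map $x\mapsto x^{jl}$ is unitary for the Hilbert--Schmidt inner product. Writing out the sums, we see that
\begin{equation}\label{reflect}
F(x_1,\dots,x_k)=\big\langle(\textstyle\bigotimes_ix_i^{jl})\Psi,\Psi\big\rangle,\qquad
\Psi=\psi\boxtimes\bar\psi\boxtimes\psi^{\boxtimes(m-2)}.
\end{equation}

For each $i$, pick finitely many positive definite matrices $X_s$ that span all the matrices on $E_i$, and put
$\Omega_i=\sum_sX_s^{\otimes m}$. If $\widehat X_s$ denotes $X_s$ viewed as a vector, then
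$\Omega_i^{jl}=\sum_s\widehat X_s\widehat X_s^*\otimes X_s^{\otimes(m-2)}$. Hence $\Omega_i$ and all the $\Omega_i^{jl}$ are positive
definite. Among the maximizers of $|F|$, choose one for which $\sum_i\operatorname{Re}\Tr(x_i\Omega_i)$ is as large as possible.

We claim that all the $x_i$ and $x_i^{jl}$ are positive semidefinite. Fix $j\neq l$ and let $y_i=x_i^{jl}$. By \eqref{CS} and
\eqref{reflect}, the tuples $(|y_i|)_i$ and $(|y_i^*|)_i$ also correspond to maximizers of $|F|$. Our choice therefore implies
\[
\sum_i\Tr\big((|y_i|+|y_i^*|-y_i-y_i^*)\,\Omega_i^{jl}\big)\le0 .
\]
If $y_i=u_i|y_i|$ is the polar decomposition, the matrix in the inner parentheses equals $(1-u_i)|y_i|(1-u_i)^*$. This is positive
semidefinite, so it must vanish, and $y_i=|y_i|$. The same argument without any rearrangement gives $x_i\ge0$.

In particular $x_i$ and $x_i^{jl}$ are Hermitian. With $\tau$ the transposition of $j$ and $l$, this says that
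$x_i(\alpha,\beta)=\overline{x_i(\tau\beta,\tau\alpha)}=x_i(\tau\alpha,\tau\beta)$. So $x_i$ belongs to the $m$-th symmetric power of the
space of matrices on $E_i$. The dimension $d_i(m)$ of this symmetric power is polynomial in $m$. By Schur's lemma,
$x_i=d_i(m)\int\langle x_i,X^{\otimes m}\rangle X^{\otimes m}\,dX$, where $dX$ is the uniform probability measure on $\{\|X\|_2=1\}$.
Since $|F(X_1^{\otimes m},\dots,X_k^{\otimes m})|\le b_1^m$, we obtain $b_m\le b_1^m\prod_id_i(m)$. Product matrices show that
$b_m\ge b_1^m$ and $b_{mr}\ge b_m^r$. Applying the upper bound to $b_{mr}$ and letting $r\to\infty$ yields $b_m=b_1^m$.

For $m=2$, identity \eqref{reflect} now gives $N(\psi\boxtimes\bar\psi)=N(\psi)^2$. Finally, the rearrangement $x\mapsto x^{12}$ turns
$\langle(\bigotimes x_i)(\psi\boxtimes\psi'),\psi\boxtimes\psi'\rangle$ into
$\langle(\bigotimes x_i^{12})(\psi'\boxtimes\bar\psi'),\psi\boxtimes\bar\psi\rangle$. Hence \eqref{CS} shows that
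\[
N(\psi\boxtimes\psi')^2\le N(\psi\boxtimes\bar\psi)N(\psi'\boxtimes\bar\psi')=N(\psi)^2N(\psi')^2 . \qedhere
\]
\end{proof}

We can now bound forms evaluated at contractions that act on separate tensor factors. The contractions may map one space
into another.

\begin{proposition}\label{bell}
\begin{enumerate}
\item\label{bell k} If $A$ is $k$-linear and the $U^{(i)}_a$ are contractions, then
\[
\Big\|\sum_aA(a)\,U^{(1)}_{a_1}\otimes\dots\otimes U^{(k)}_{a_k}\Big\|\le K_G^{k/2}n^{k/4}\|A\| .
\]
\item\label{bell 3} If $A$ is $4$-linear and $U_a,V_b,W_{cd}$ are contractions, then
\[
\Big\|\sum_{a,b,c,d}A(a,b,c,d)\,U_a\otimes V_b\otimes W_{cd}\Big\|\le Cn^{3/4}\|A\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\|A\|=1$. In \eqref{bell 3} we regard $(c,d)$ as a single index, so that in both cases the operator has the form
$Z=\sum_aA(a)\bigotimes_iU^{(i)}_{a_i}$. Let $K$ be the bound claimed for $\|Z\|$. We first show that
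\begin{equation}\label{dualN}
\Big|\Big\langle\sum_aA(a)\textstyle\bigotimes_iy^{(i)}_{a_i},\chi\Big\rangle\Big|\le K\,N(\chi)
\end{equation}
for all vectors $y_a^{(i)}$ in the unit balls of Hilbert spaces $F_i$ and all $\chi\in\bigotimes_iF_i$.

Let $\mu_i$ be a strictly positive probability vector on the $i$-th index set. Put $w_ie_a=\mu_i(a)^{1/2}y^{(i)}_a$, so that
$\|w_i\|_2\le1$, and $B(a)=A(a)\prod_i\mu_i(a_i)^{-1/2}$. The left side of \eqref{dualN} is
$|\langle(\bigotimes w_i)B,\chi\rangle|$, which by \eqref{CS} is at most $\langle(\bigotimes|w_i|)B,B\rangle^{1/2}N(\chi)$.
For a set $S$ of positions, let $\Delta(S)=\|(\bigotimes_{i\in S}|w_i|)B\|$, that is,
\[
\Delta(S)^2=\sum_{(a_i)_{i\notin S}}\ \prod_{i\notin S}\mu_i(a_i)^{-1}
\Big\|\sum_{(a_i)_{i\in S}}A(a)\textstyle\bigotimes_{i\in S}y^{(i)}_{a_i}\Big\|^2 .
\]
Then $\langle(\bigotimes|w_i|)B,B\rangle\le\Delta(S)\Delta(S^c)$. So it suffices to find weights and a set $S$ with
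$\Delta(S)\Delta(S^c)\le K^2$.

In case \eqref{bell k} take uniform weights. Then $\Delta(\emptyset)=n^{k/2}\|A\|_2\le n^{k/2}$, and
$\Delta(\{1,\dots,k\})\le K_G^{k-1}$ by Lemma~\ref{groth}.

In case \eqref{bell 3} take $\mu_2(b)=1/n$ and $\mu_3(c,d)=\nu(c)/n$, with $\mu_1$ and $\nu$ still to be chosen. Set
\[
s_a^2=\sum_b\Big\|\sum_{c,d}A(a,b,c,d)y^{(3)}_{cd}\Big\|^2,\qquad
t_c^2=\sum_d\Big\|\sum_{a,b}A(a,b,c,d)y^{(1)}_a\otimes y^{(2)}_b\Big\|^2 .
\]
Lemma~\ref{groth} gives $\sum_ct_c\le C$. It also gives $\sum_{c,d}|A(z,z',e_c,e_d)|\le K_G\sqrt n$ for $z,z'$ in the polydisc.
Thus $A$ has norm at most $K_G\sqrt n$ as a trilinear form in $a$, $b$, $(c,d)$, and applying the lemma to this trilinear form we get
$\sum_as_a\le C\sqrt n$. Choose $\mu_1$ and $\nu$ with $2\mu_1(a)\sum s\ge s_a$ and $2\nu(c)\sum t\ge t_c$. Then
\[
\Delta(\{3\})^2=n\sum_a\frac{s_a^2}{\mu_1(a)}\le Cn^2,\qquad \Delta(\{1,2\})^2=n\sum_c\frac{t_c^2}{\nu(c)}\le Cn .
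\]
This proves \eqref{dualN}.

Now take any $\psi$ in the domain of $Z$ and let $\psi'=Z\psi$. For suitable $X_i$ with $\|X_i\|_2\le1$,
\[
N(\psi')^2=\Big|\sum_aA(a)\big\langle(\textstyle\bigotimes_iX_iU^{(i)}_{a_i})\psi,\psi'\big\rangle\Big| .
\]
The operators $y^{(i)}_a=X_iU^{(i)}_a$ have Hilbert--Schmidt norm at most one, and the right side is the left side of \eqref{dualN} with
$\chi=\psi'\boxtimes\bar\psi$. By Theorem~\ref{mult}, $N(\psi')^2\le KN(\psi')N(\psi)$. Hence $N(Z\psi)\le KN(\psi)$ for every $\psi$,
and the same is true of $Z^*$. If $\psi$ is an eigenvector for the largest eigenvalue of $Z^*Z$, then
$\|Z\|^2N(\psi)=N(Z^*Z\psi)\le K^2N(\psi)$.
\end{proof}

\section{Growth of the constants in the von Neumann inequality}\label{proofs}

A few reductions come first. Writing $T_j=\|T_j\|S_j$ and absorbing the numbers $\|T_j\|$ into the polynomial, we see that
$C_{k,q}(n)\le C_{k,\infty}(n)$. So the upper bounds need only be proved for $q=\infty$. The symmetric form $A$ associated with a
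$k$-homogeneous polynomial $p$ satisfies $\|A\|\le\frac{k^k}{k!}\|p\|_\infty\le\ee^k\|p\|_\infty$ by polarization. Therefore
$C_{k,\infty}(n)\le\ee^kM_k(n)$, where $M_k(n)$ is the supremum of
\begin{equation}\label{phi}
\Big|\sum_aA(a)\phi(a)\Big|,\qquad \phi(a)=\langle T_{a_1}\cdots T_{a_k}\xi,\eta\rangle,
\end{equation}
over all forms with $\|A\|\le1$, all commuting contractions $T_1,\dots,T_n$ on a Hilbert space $\HH$, and all $\xi,\eta$ in the unit ball
of $\HH$. There is no loss in taking $\HH$ finite dimensional. Indeed, $\HH$ can be replaced by the external direct sum of the spaces
$\HH_j=\operatorname{span}\{T^\alpha\xi:|\alpha|=j\}$, $0\le j\le k$, with each $T_a$ mapping $\HH_j$ to $\HH_{j+1}$ and $\HH_k$ to zero, and
$\eta$ by its projection onto $\HH_k$. We also have
\begin{equation}\label{step}
M_{k+1}(n)\le\sqrt n\,M_k(n).
\end{equation}
To see this, let $z$ be uniformly distributed on the $n$-torus and put $\xi_z=\sum_b\bar z_bT_b\xi$. The sum in \eqref{phi}, in degree $k+1$, is the
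expectation of the corresponding sum for the $k$-linear form $A(\cdot,z)$ and the vector $\xi_z$. Moreover $\E\|\xi_z\|\le\sqrt n$.

For degree four we need a lemma that replaces two of the four indices by a Cauchy--Schwarz average. If $Q$ is an orthogonal projection on
$\C^n$ and $(T_d)$ is a family of contractions, we write $T_d^Q=\sum_jQ_{dj}T_j$. Then
\begin{equation}\label{rowcol}
\sum_d(T_d^Q)^*T_d^Q\le n,\qquad\sum_dT_d^Q(T_d^Q)^*\le n .
\end{equation}
Given $L\ge1$, we call $Q$ \emph{$L$-large} if all the diagonal entries of $1-Q$ are at most $2/L$.

\begin{lemma}\label{square}
Let $A$ be a $4$-linear form with $\|A\|\le1$. Let $S_b,T_d$ be contractions on $\HH$ with $S_bT_d=T_dS_b$, and let $\xi$ and $u_{ac}$ lie in the
unit ball of $\HH$. Let $Q,Q'$ be $L$-large projections, and suppose that $\|S_b^Q\xi\|\le2$ for all $b$. Put
$\psi(a,c,b,d)=\langle S_b^QT_d^{Q'}\xi,u_{ac}\rangle$. Then there is a $4$-linear form $G$ with $\|G\|\le C$ such that
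\[
\Big|\sum A(a,c,b,d)\langle S_bT_d\xi,u_{ac}\rangle\Big|\le Cn L^{-1/2}+2L\kappa,
\]
where $\kappa\ge0$ is given by
\[
\kappa^2=\sum_{a,c,a',c'}G(a,c,a',c')\sum_{b,d}\psi(a,c,b,d)\overline{\psi(a',c',b,d)} .
\]
\end{lemma}

\begin{proof}
We first observe that if $P=1-Q'$, $\|x_b\|\le2$ and $\|u'_{ac}\|\le1$, then
\begin{equation}\label{small}
\Big|\sum A(a,c,b,d)\langle T_d^Px_b,u'_{ac}\rangle\Big|\le CnL^{-1/2}.
\end{equation}
Indeed, the rows $r_d$ of $P$ satisfy $\|r_d\|^2=P_{dd}\le2/L$. The operator $e_j\otimes x\mapsto T_jx$ has norm at most $\sqrt n$ and sends
$r_d\otimes x_b$ to $T_d^Px_b$. So the left side of \eqref{small} is at most
\[
\sqrt n\sum_{a,c}\Big\|\sum_{b,d}A(a,c,b,d)r_d\otimes x_b\Big\|\le
n\sum_a\Big(\sum_c\Big\|\sum_{b,d}A(a,c,b,d)r_d\otimes x_b\Big\|^2\Big)^{1/2},
\]
and Lemma~\ref{groth} applies.

Now let $x_b=S_b^Q\xi$ and $v_{ac}=\sum_{b,d}A(a,c,b,d)T_dx_b$. By \eqref{small} with the roles of $b$ and $d$ exchanged, the sum to be estimated
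differs from $\sum_{a,c}\langle v_{ac},u_{ac}\rangle$ by at most $CnL^{-1/2}$. For $z,z'$ in the polydisc, Lemma~\ref{groth} gives
\[
\Big\|\sum_{a,c}z_az'_cv_{ac}\Big\|\le\sum_d\Big\|\sum_bA(z,z',e_b,e_d)x_b\Big\|\le2K_G .
\]
Hence the form $G(a,c,a',c')=\langle v_{ac},v_{a'c'}\rangle$ has norm at most $4K_G^2$.

Put $w_{bd}=T_d^{Q'}x_b$ and $\Sigma=\sum_{b,d}w_{bd}w_{bd}^*$. By \eqref{rowcol}, $\Tr\Sigma\le4n^2$. Let $\Pi$ be the spectral projection of $\Sigma$
for the interval $(n/L,\infty)$, and let $u'_{ac}=(1-\Pi)u_{ac}$. Then
\[
\sum\langle v_{ac},u_{ac}\rangle=\sum\langle v_{ac},\Pi u_{ac}\rangle
+\sum A(a,c,b,d)\big(\langle T^P_dx_b,u'_{ac}\rangle+\langle w_{bd},u'_{ac}\rangle\big).
\]
The terms with $T_d^P$ are controlled by \eqref{small}. For each $a$ we have
\[
\sum_{c,b,d}|\langle w_{bd},u'_{ac}\rangle|^2=\sum_c\langle\Sigma u'_{ac},u'_{ac}\rangle\le n^2/L,
\]
while $\sum_a(\sum_{c,b,d}|A(a,c,b,d)|^2)^{1/2}\le C$ by Lemma~\ref{groth}. So the terms with $w_{bd}$ also contribute at most $CnL^{-1/2}$.
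Finally, with $R=\sum_{a,c}v_{ac}u_{ac}^*$,
\[
\Big|\sum\langle v_{ac},\Pi u_{ac}\rangle\Big|=|\Tr(R\Pi)|\le\|R\Sigma^{1/2}\|_2\,\|\Sigma^{-1/2}\Pi\|_2 .
\]
Here $\|\Sigma^{-1/2}\Pi\|_2^2\le(L/n)^2\Tr\Sigma\le4L^2$, and $\|R\Sigma^{1/2}\|_2^2=\sum_{b,d}\|Rw_{bd}\|^2=\kappa^2$.
\end{proof}

Two applications of this lemma lead to an expression with three tensor factors, to which Proposition~\ref{bell} applies.

\begin{proof}[Proof of Theorem~\ref{main}--(\ref{low degree})]
By \eqref{step} it is enough to show that $M_4(n)\le Cn^{255/256}$. Fix $A,T_a,\xi,\eta$ as in \eqref{phi}, and let $\Lambda$ be the modulus
of the sum there. The matrix
\[
\Gamma_{jl}=\langle T_j\xi,T_l\xi\rangle+\langle T_l^*\eta,T_j^*\eta\rangle
\]
is a sum of two positive semidefinite matrices, and its diagonal entries are at most $2$. Let $L_1=n^{1/128}$ and $L_2=n^{1/16}$, and let $Q_i$ be the
spectral projection of $\Gamma$ for $[0,L_i]$. Since $1-Q_i\le\Gamma/L_i$, this projection is $L_i$-large. Put
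\[
x_b=T_b^{Q_1}\xi,\qquad y_d=(T_d^{Q_1})^*\eta,\qquad y_c'=(T_c^{Q_2})^*\eta .
\]
Up to transposition, the Gram matrix of each of these families is dominated by the corresponding $Q_i\Gamma Q_i$, hence both by $\Gamma$ and by $L_i$. So
all these vectors have norm at most $\sqrt2$, and
\[
X:=\sum_bx_bx_b^*\le L_1,\qquad Y:=\sum_dy_dy_d^*\le L_1,\qquad\sum_cy_c'{y_c'}^*\le L_2 .
\]
In particular $\|X\|_2^2$ and $\|Y\|_2^2$ are at most $\theta:=2nL_1$.

\smallskip\noindent\emph{First application.} Use Lemma~\ref{square} with $S_b=T_b$, $u_{ac}=T_a^*T_c^*\eta$ and $Q=Q'=Q_1$. Then
$\psi(a,c,b,d)=\langle T_cT_ax_b,y_d\rangle$, and we get
\begin{equation}\label{first}
\Lambda\le CnL_1^{-1/2}+2L_1\kappa_1,\qquad
\kappa_1^2=\sum G_1(a,c,a',c')\Tr\big(T_{c'}^*YT_c\,T_aXT_{a'}^*\big),
\end{equation}
with $\|G_1\|\le C$.

\smallskip\noindent\emph{Second application.} Now work in the Hilbert space of operators on $\HH$, with $\langle M,M'\rangle=\Tr(M{M'}^*)$. The contractions
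$M\mapsto MT_c$ commute with the contractions $M\mapsto T_{c'}^*M$. Apply Lemma~\ref{square} to these two families, with the form
$(a,a',c,c')\mapsto G_1(a,c,a',c')$ divided by an absolute constant, the vectors $\theta^{-1/2}Y$ and $u_{aa'}=\theta^{-1/2}T_{a'}XT_a^*$, and the
projections $Q_2$ and $\overline{Q_2}$. The remaining hypothesis of the lemma holds because, by commutativity and \eqref{rowcol},
\[
\|YT_c^{Q_2}\|_2^2\le L_1\sum_d\|(T_c^{Q_2})^*y_d\|^2=L_1\sum_d\|(T_d^{Q_1})^*y_c'\|^2\le\theta .
\]
We obtain a form $G_2$ with $\|G_2\|\le C$ such that
\begin{gather}
\kappa_1^2\le C\theta\,(nL_2^{-1/2}+L_2\kappa_2),\label{second}\\
\kappa_2^2=\sum G_2(a,a',s,s')\sum_{c,c'}\rho(a,a',c,c')\overline{\rho(s,s',c,c')}.\notag
\end{gather}
Here
\[
\rho(a,a',c,c')=\frac1\theta\sum_{b,d}\chi(a,c,b,d)\overline{\chi(a',c',b,d)},
\]
where $\chi$ can be written, thanks to commutativity, in three ways:
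\begin{equation}\label{three}
\chi(a,c,b,d)=\langle T_aT_c^{Q_2}x_b,y_d\rangle=\langle T_ax_b,(T_c^{Q_2})^*y_d\rangle=\langle T_aT_d^{Q_1}x_b,y'_c\rangle .
\end{equation}

\smallskip\noindent\emph{Three tensor factors.} Let $\overline{\HH}$ be the conjugate Hilbert space. Define $U_a\colon\HH\to\C^n$,
$V_{a'}\colon\C^n\to\overline{\HH}$ and $W_{ss'}\colon\C^n\to\C^n$ by
\[
U_ah=\sum_d\langle T_ah,y_d\rangle e_d,\qquad V_{a'}e_b=\overline{T_{a'}x_b},\qquad
W_{ss'}e_c=\sum_{c'}\overline{\rho(s,s',c,c')}\,e_{c'} .
\]
The norms of $U_a$ and $V_{a'}$ are at most $L_1^{1/2}$. For $z\in\C^n$ and $y=\sum_c\bar z_cy_c'$, the last formula in \eqref{three} gives
\[
\sum_{b,d}\Big|\sum_cz_c\chi(s,c,b,d)\Big|^2\le L_1\sum_d\|(T_d^{Q_1})^*T_s^*y\|^2\le nL_1L_2\|z\|_2^2 ,
\]
and so $\|W_{ss'}\|\le L_2$. The vectors
\[
\zeta=\sum_{b,c}T_c^{Q_2}x_b\otimes e_b\otimes e_c,\qquad
\zeta'=\sum_{d,c'}e_d\otimes\overline{(T_{c'}^{Q_2})^*y_d}\otimes e_{c'}
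\]
have norm at most $\sqrt2\,n$, by \eqref{rowcol}. The first two formulas in \eqref{three} show that
\[
\big\langle(U_a\otimes V_{a'}\otimes W_{ss'})\zeta,\zeta'\big\rangle
=\theta\sum_{c,c'}\rho(a,a',c,c')\overline{\rho(s,s',c,c')} .
\]
By Proposition~\ref{bell}--(\ref{bell 3}),
\[
\kappa_2^2\le C\theta^{-1}n^{3/4}L_1L_2n^2\le CL_2n^{7/4}.
\]
Substituting in \eqref{second} gives $\kappa_1^2\le CL_1n^{63/32}$. Then \eqref{first} gives
$\Lambda\le CnL_1^{-1/2}+CL_1^{3/2}n^{63/64}\le Cn^{255/256}$.
\end{proof}

\begin{remark}\label{gap}
The proof of \cite[Theorem~1.1]{GMS} uses a partial Steiner system $\mathcal S$ whose number of blocks is of order $n^{k-1}$. The operator $T_l$
defined there sends the basis vector $e(J)$, with $|J|=k-2$, to $\pm f_i$ whenever $J\cup\{i,l\}$ is a block, and it is asserted that $\|T_l\|=1$.
This is true for $k=3$. But some pair $\{i,l\}$ lies in $\gg n^{k-3}$ blocks, and then $\|T_l\|\gg n^{(k-3)/2}$. The case $k=3$ and the norm estimates for
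Steiner polynomials in \cite{GMS} are not affected by this.
\end{remark}

In high degree we can afford to separate all $k$ operators. We do it by repeated bisection, so that only about $\log k$ steps have to be paid for.

\begin{proposition}\label{separate}
Let $k\ge2$, $\ell=\lceil\log_2k\rceil$, and let $\phi$ be as in \eqref{phi}. For an integer $h\ge2$, put $m=4\ell^2\lceil\log_2h\rceil$.
Then there are contractions $U_a^{(i)}$ and vectors $\zeta,\zeta'$ with $\|\zeta\|\,\|\zeta'\|\le(4mh)^{\ell/2}$ such that
$\phi'(a)=\langle(U^{(1)}_{a_1}\otimes\dots\otimes U^{(k)}_{a_k})\zeta,\zeta'\rangle$ satisfies
\[
\|\phi-\phi'\|_2\le2\ell\,n^{k/2}h^{-1/2}.
\]
\end{proposition}

\begin{proof}
Label the positions $1,\dots,k$ by distinct binary words of length $\ell$. Say that an array has \emph{level $j$ and bound $R$} if it has the form
\[
\phi'(a)=\big\langle U^{(1)}_{a_1}\cdots U^{(k)}_{a_k}\zeta,\zeta'\big\rangle,\qquad
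\zeta,\zeta'\in H=\bigotimes_{w\in\{0,1\}^j}H_w,
\]
where $\|\zeta\|\le R$, $\|\zeta'\|\le1$, the $U_a^{(i)}$ are commuting contractions, and $U_a^{(i)}$ acts only on the factor $H_w$ for which $w$ is the
initial segment of the label of $i$. The array $\phi$ has level $0$ and bound $1$. An array of level $\ell$ has the form required in the statement,
after merging any unused factors with the first one.

Let $R_j=(4mh)^{j/2}$. With $t=\lceil\log_2h\rceil$ we have $\log_2(4m)\le2\ell+t+1$, and consequently
\begin{equation}\label{choice m}
2^{-m}R_j\le h^{-1/2}\qquad(0\le j<\ell).
\end{equation}
Suppose that $\phi'$ has level $j<\ell$ and bound $R_j$. It suffices to find $\phi''$ of level $j+1$ and bound $R_{j+1}$ with
$\|\phi-\phi''\|_2\le\|\phi-\phi'\|_2+2n^{k/2}h^{-1/2}$.

Let $S$ be the set of positions whose $(j+1)$-th digit is $0$. Write $a=(I,J)$ with $I=(a_i)_{i\in S}$ and $J=(a_i)_{i\notin S}$, and let $U_I,U_J$
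be the corresponding products of operators. For any operator $M$ on $H$, consider
\[
\phi_M(I,J)=\langle U_IMU_J\zeta,\zeta'\rangle=\Tr\big(U_IMU_J\,(\zeta'\zeta^*)^*\big).
\]
The space of operators on $H$ is $\bigotimes_w(H_w\otimes\overline{H_w})$. Left multiplication by an operator on $H_w$ acts on the factor $H_w$,
and right multiplication acts on $\overline{H_w}$. So $\phi_M$ has level $j+1$ and bound $\|M\|_2R_j$. We must choose $M$ well.

Regard $\Phi=n^{-k/2}\phi$ and $\Phi'=n^{-k/2}\phi'$ as matrices with rows $I$ and columns $J$. By commutativity $\Phi'=FF'$, where
\[
(Fx)(I)=n^{-|S|/2}\langle U_Ix,\zeta'\rangle,\qquad F'e_J=n^{-(k-|S|)/2}U_J\zeta .
\]
We have $\|F\|_2\le1$, $\|F'\|_2\le R_j$ and $n^{-k/2}\phi_M=FMF'$. The same factorization, applied to the original operators $T_a$, shows that $\Phi$ has trace
norm at most one. Keeping its $h$ largest singular values, we get a matrix $\Phi_0$ of rank at most $h$ with $\|\Phi-\Phi_0\|_2\le h^{-1/2}$.

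For $0\le s<m$, let $P_s$ be the spectral projection of $|F^*|$ for $(2^{-s-1},2^{-s}]$, and let $P_\infty$ be the one for $[0,2^{-m}]$. Let $\Pi_s$ be the
projection onto the range of $P_s\Phi_0$, and $\Pi=\sum_{s<m}\Pi_s$. Take $M=F^+\Pi F$, where $F^+$ is the Moore--Penrose inverse. Each $F^+\Pi_sF$ has
norm at most $2$ and rank at most $h$, and these operators have mutually orthogonal ranges. So $\|M\|_2\le2\sqrt{mh}$, and $\phi''=\phi_M$ has bound
$R_{j+1}$. Furthermore $FMF'=\Pi\Phi'$ and $(1-\Pi-P_\infty)\Phi_0=0$. Therefore
\[
\Phi-FMF'=(\Pi+P_\infty)(\Phi-\Phi')+(1-\Pi-P_\infty)(\Phi-\Phi_0)+P_\infty FF' .
\]
The three terms have Hilbert--Schmidt norms at most $\|\Phi-\Phi'\|_2$, $h^{-1/2}$ and $2^{-m}R_j$ respectively. We conclude by \eqref{choice m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}--(\ref{high degree})]
We prove both estimates with explicit dependence on $k\ge2$, for $n\ge3$.

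\smallskip\noindent\emph{Upper bound.} Propositions~\ref{separate} and \ref{bell}--(\ref{bell k}), together with $\|A\|_2\le\|A\|$, give
\[
M_k(n)\le(4mh)^{\ell/2}K_G^{k/2}n^{k/4}+2\ell\,n^{k/2}h^{-1/2}.
\]
Choose $h=\lceil n^{k/(2\ell+2)}\rceil$. Then $m\le Ck^3\log n$, and we obtain
\begin{equation}\label{upper}
C_{k,\infty}(n)\le C^k(\log n)^{\ell/2}\,n^{\frac k2-\frac k{4\ell+4}},\qquad\ell=\lceil\log_2k\rceil .
\end{equation}
For $k\ge8$ we have $4\ell+4<10\log k$, so \eqref{upper} implies the stated bound. For $4\le k<8$ the bound follows from part (\ref{low degree}).

\smallskip\noindent\emph{Lower bound.} We use random combinations of even products of fermionic creation operators. Suppose that $n\ge k$, and put
$r=\lfloor n/k\rfloor$. Let $D$ be the least even positive integer with $k^{D/2}\ge r$, so that $D\le2+2\log n/\log k$.

Let $f_1,\dots,f_k$ be the operators of exterior multiplication by $e_1,\dots,e_k$ on the exterior algebra $\bigwedge\C^k$. They are real matrices, they
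anticommute, and $\|\sum_uz_uf_u\|=\|z\|_2$. For $I\in\{1,\dots,k\}^D$, put $f_I=f_{I_1}\otimes\dots\otimes f_{I_D}$. These contractions act on a space of
dimension $2^{kD}$, and they commute because $D$ is even. We claim that
\begin{equation}\label{weak}
\Big\|\sum_I\omega_If_I\Big\|\le k^{D/4}\|\omega\|_2\qquad\text{for all scalars }\omega_I .
\end{equation}
Let $\psi$ be the real tensor of order three formed by the matrix entries of the $f_u$. The singular value decomposition shows that
$\|\sum X_{uv}f_u\otimes f_v\|\le\Tr|X|\le\sqrt k\,\|X\|_2$. Hence $N(\psi)^2\le\sqrt k$. The best constant in \eqref{weak} is the injective norm of
$\psi^{\boxtimes D}$, which is $N(\psi^{\boxtimes D/2})^2=N(\psi)^D$ by Theorem~\ref{mult}. This proves \eqref{weak}.

Take independent standard real Gaussian variables $g^{(i)}_{a,I}$, for $i\le k$ and $a\le r$, and set
\[
R^{(i)}_a=k^{-D/2}\sum_Ig^{(i)}_{a,I}f_I,\qquad\lambda_i=\sup_{\|z\|_2\le1}\Big\|\sum_az_aR^{(i)}_a\Big\| .
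\]
The standard bound for Gaussian matrix series \cite[Theorem~4.1.1]{Tro} gives $\E\|R^{(i)}_a\|\le C\sqrt{kD}$. By Chevet's inequality
\cite[Theorem~3.20]{LT} and \eqref{weak},
\[
\E\lambda_i\le C\big(\sqrt{kD}+\sqrt r\,k^{-D/4}\big)\le C\sqrt{kD}.
\]
The equivalence of Gaussian moments then yields $\E\lambda_i^2\le CkD$.

Let $\xi=1^{\otimes D}$, $\eta=(e_1\wedge\dots\wedge e_k)^{\otimes D}$ and $\phi(a)=\langle R^{(1)}_{a_1}\cdots R^{(k)}_{a_k}\xi,\eta\rangle$. This is a real number, and
$\E\,\phi(a)^2=(k!/k^k)^D\ge\ee^{-kD}$. Since the $\lambda_i$ are independent and almost surely positive, we can fix the Gaussian variables so that all $\lambda_i>0$ and
\[
\sum_a\phi(a)^2\ge r^k\ee^{-kD}(CkD)^{-k}\prod_i\lambda_i^2 .
\]
Consider the polynomial $p(z)=\sum_a\phi(a)z^{(1)}_{a_1}\cdots z^{(k)}_{a_k}$ in $kr\le n$ variables. For $\|z\|_q\le1$,
\[
|p(z)|\le\prod_i\lambda_i\|z^{(i)}\|_2\le r^{k/2}(kr)^{-k/q}\prod_i\lambda_i .
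\]
The operators $T^{(i)}_a=(kr)^{-1/q}\lambda_i^{-1}R^{(i)}_a$ commute, and their norms form a vector in the unit ball of $\ell_q$. They satisfy
$\langle p(T)\xi,\eta\rangle=(kr)^{-k/q}\sum_a\phi(a)^2/\prod_i\lambda_i$. Hence $C_{k,q}(n)\ge r^{k/2}\ee^{-kD}(CkD)^{-k}$, which gives
\begin{equation}\label{lower}
C_{k,q}(n)^{1/k}\ge\frac{c}{k^{3/2}\log n}\,n^{\frac12-\frac2{\log k}}\qquad(n\ge k).
\end{equation}
The stated lower bound follows.
\end{proof}

\subsection{Polynomials of arbitrary degree: the Schur--Agler radius}\label{SA}

The \emph{Schur--Agler radius} $\mathcal R_n$, introduced in \cite{Kne}, is the largest $t$ such that
\[
\|p(tT_1,\dots,tT_n)\|\le\sup\{|p(z)|:\|z\|_\infty\le1\}
\]
for all polynomials $p$ in $n$ variables and all commuting contractions $T_1,\dots,T_n$. It is at least the Bohr radius of the polydisc, which is
asymptotic to $\sqrt{(\log n)/n}$ by \cite{BPS}. We know of no earlier lower bound of larger order. The uniform estimates \eqref{upper} and \eqref{lower}
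show that the ratio of the two radii grows faster than every power of $\log n$, and they determine its logarithm up to a constant factor.

\begin{theorem}\label{radius}
For all sufficiently large $n$,
\[
\frac{\exp(\frac17\sqrt{\log n})}{\sqrt n}\le\mathcal R_n\le\frac{\exp(4\sqrt{\log n})}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Let $B=\sup_{k\ge1}C_{k,\infty}(n)^{1/k}$. Testing on homogeneous polynomials gives $\mathcal R_n\le1/B$. Conversely, let $\|p\|_\infty\le1$. By Wiener's
inequality, the homogeneous parts of $p$ satisfy $\|p_k\|_\infty\le1-|p(0)|^2$ for $k\ge1$. So for $t=1/(3B)$ we have
\[
\|p(tT)\|\le|p(0)|+(1-|p(0)|^2)\sum_{k\ge1}3^{-k}\le1 .
\]
Thus $1/(3B)\le\mathcal R_n\le1/B$.

Put $s=\sqrt{\log n}$ and let $n$ be large. Taking $k=\lceil\ee^s\rceil$ in \eqref{lower} gives $B\ge\sqrt n\,\ee^{-4s}$. To bound $B$ from above, note first that
$C_{1,\infty}(n)=1$. If $2\le k\le\ee^s$, then $4\ell+4\le6s$, and \eqref{upper} gives $C_{k,\infty}(n)^{1/k}\le Cs\sqrt n\,\ee^{-s/6}$. If $k>\ee^s$, we apply the
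Cauchy--Schwarz inequality to the coefficients of the polynomial and get
\[
C_{k,\infty}(n)^{1/k}\le\binom{n+k-1}{k}^{1/(2k)}\le\sqrt{\ee(1+n/k)}\le C\sqrt n\,\ee^{-s/2}.
\]
Hence $3B\le\sqrt n\,\ee^{-s/7}$ for large $n$.
\end{proof}

\end{document}
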